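# The Sobolev-type Laguerre differential equations as sums of orthogonal projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koekoek, Koekoek and Bavinck classified the differential equations satisfied by the Sobolev-type Laguerre polynomials, computed their coefficients and determined their orders. We give a short elementary proof of their whole theorem, for every $\alpha>-1$. The differential operator is defined as a weighted sum of orthogonal projections, so its eigenvalue equation needs no verification. A single $3\times3$ determinant evaluates the projections and yields the classification, the orders and the original coefficient formulas.

## 1. The theorem and its background

Fix $\alpha>-1$ and let $d\mu=x^\alpha e^{-x}dx/\Gamma(\alpha+1)$ on $(0,\infty)$. For $M,N\ge0$, let $y_n$ be an orthogonal polynomial of degree $n$ for
$$\langle f,g\rangle=\int fg\,d\mu+Mf(0)g(0)+Nf'(0)g'(0).$$
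Up to normalization, these are the polynomials $L_n^{\alpha,M,N}$ of Koekoek and Meijer [KM]. Consider the equations
$$\sum_{i\ge0}(Ma_i+Nb_i+MNc_i)\,y^{(i)}+xy''+(\alpha+1-x)y'+ny=0. \tag{E}$$
As in [KKB], $a_0,b_0,c_0$ are functions of $n$ alone, the other coefficients are functions of $x$ alone, and none depends on $M,N$. Call (E) *admissible* if $y_n$ satisfies it for all $n\ge0$ and all $M,N\ge0$.

We write $(z)_k$ for the rising factorial and put $1/k!=\binom zk=0$ for negative integers $k$. Sums over $j+l=i$ run over $j,l\ge0$. Abbreviate
$$S_i(p_1,p_2,p_3)=\sum_{j+l=i}(-1)^l\binom{\alpha+p_1}{j}\binom{\alpha+p_2}{l}(\alpha+p_3)_l\,x^j,\qquad
e_k=\frac{\binom{\alpha+2}{k}}{(\alpha+1)(\alpha+k+3)(k+1)!}.$$

**Theorem** ([KKB, Theorem 3]).

**(a)** *The admissible equations form a family with one arbitrary parameter $t=b_0(1)$. With $a_i,\beta_i,\gamma_i$ as in (c), they are given by $b_0(0)=c_0(0)=0$ and, for $n,i\ge1$,*
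$$\begin{aligned}
b_0(n)&=\beta_0(n)+t,& b_i&=\beta_i+\frac t{i!}\sum_{j=0}^i\binom ij(\alpha+1)_{i-j}(-x)^j,\\
c_0(n)&=\gamma_0(n)+t,& c_i&=\gamma_i+\frac t{i!}(-x)^i .
\end{aligned}\tag{1}$$

**(b)** *Fix $M,N\ge0$, not both zero. The equation has finite order if and only if $Nt=0$ and $\alpha\in\{0,1,2,\dots\}$. The order is then $2\alpha+4$ if $N=0$, $2\alpha+8$ if $M=0$, and $4\alpha+10$ if $MN>0$.*

**(c)** *The coefficients of index zero are*
$$\begin{gathered}
a_0(n)=\binom{n+\alpha+1}{n-1},\qquad
\beta_0(n)=\frac{n(\alpha+2)-\alpha}{(\alpha+1)(\alpha+4)}\binom{n+\alpha+1}{n-2},\\
\gamma_0(n)=\frac1{\alpha+1}\binom{n+\alpha+1}{n-2}\,{}_3F_2(2-n,-\alpha-2,\alpha+3;\,2,\alpha+4;\,1).
\end{gathered}\tag{2}$$
*For $i\ge1$,*
$$a_i=-\frac{x}{i!}S_{i-1}(1,2,3),\qquad \beta_i=\sum_{p=1}^4\beta_i^{(p)},\qquad\gamma_i=\sum_{p=1}^5\gamma_i^{(p)},$$
*where*
$$\beta_i^{(1)}=-\frac{S_{i-1}(2,3,2)}{(\alpha+1)(i-2)!},\qquad
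\beta_i^{(2)}=-\frac{2(\alpha+2)S_{i-2}(1,2,3)}{(\alpha+1)(i-1)!},$$
$$\gamma_i^{(1)}=-\sum_{k=1}^i\frac{(\alpha+4)_{k-1}\,a_k\,S_{i-k}(3,3,k+3)}{(\alpha+1)(i-1)!},\qquad
\gamma_i^{(2)}=\sum_{k=1}^i\frac{(\alpha+3)_k\,\beta_k\,S_{i-k}(1,1,k+3)}{(i+1)!},$$
$$\gamma_i^{(5)}=-\sum_{k=0}^{i-1}\frac{e_k\,S_i(k+3,k+3,3)}{(i-k-1)!},$$
*and, for $p=3,4$,*
$$\beta_i^{(p)}=-\sum_{j+l=i}\binom{\alpha+p}j\binom{\alpha+p}l
\frac{(-1)^l(\alpha+1)_l\,[(\alpha+1)(\alpha+p)+jl]\,x^j}{(\alpha+1)^2(\alpha+p-1)(\alpha+p)^2(i+1-p)!},$$
$$\gamma_i^{(p)}=\frac{2(-1)^{p+1}}{(\alpha+1)(\alpha+p)}\sum_{j+l=i}\frac{(-x)^j}{j!\,l!}\sum_{g=0}^j\sum_{h=0}^l
\frac{(-j)_g(-l)_h(\alpha+3)_{l+g}(\alpha+p)_g(\alpha+g+3)_h(\alpha+g+4)_h}{g!\,h!\,(g+h-1)!\,(g+h+1)!}.$$

Apart from the abbreviations and shifts of summation indices, these are the formulas of [KKB], term for term.

### Earlier work

The case $N=0$ is due to J. and R. Koekoek [KK]. The proof in [KKB] substitutes the explicit polynomials into (E) and obtains eight overdetermined infinite systems. It checks their compatibility by long computations, solves them, and finds the order through hypergeometric transformations. Bavinck [B1, B2] developed a general existence theory for such linearly perturbed operators, possibly of infinite order.

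For integer $\alpha$, the simplest existence and order proofs I know are those of Iliev [I], building on [GHH], and of Durán and de la Iglesia [DI1]. Both treat more general inner products and write the orthogonal polynomials as Casorati determinants. Iliev proves the eigenvalue equation with a discrete Wronskian identity. Durán and de la Iglesia use the $\mathcal D$-operator theorem of [DI2]. These results concern finite-order operators, and do not give (a), (c) or the infinite-order part of (b). Markett [M] found elementary expressions for the operators when $\alpha$ is an integer; his derivation uses the equation of [KKB].

### What is new

The contribution is the proof, which rests on three observations.

1. The operator is $\sum_m\tau_m(I-P_m)$, where the $P_m$ are orthogonal projections and $\tau_m$ clears the denominator of $P_m$. This replaces the compatibility computations, the Wronskian identity and the $\mathcal D$-operator theorem.
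2. Each $\tau_m$ is irreducible in $\mathbb R[M,N]$. This gives the classification and explains the parameter $t$.
3. At one pair of masses, with $M<0$, the classical polynomial $L_r^{\alpha+2}$ is itself an eigenfunction. This produces the five terms of $\gamma_i$ directly.

We prove the infinite-order statement for each fixed pair $(M,N)$, so cancellation among $Ma_i$, $Nb_i$ and $MNc_i$ at special masses is also excluded.

The basis $L_r^{\alpha+2}$, the case $r=m$ of the determinant in Lemma 1, and the role of $\tau_m$ as a difference of eigenvalues appear in [I, DI1]. Formula (13) below is the two-row case of the operator in [DI1]. Divisibility of eigenvalue differences, as polynomials in $n$, is studied in [I]. We use no result of these papers.

### Tools

Let $D=d/dx$ and $\Lambda_\nu=-xD^2-(\nu+1-x)D$. We use the orthogonality of the Laguerre polynomials $L_n^\nu$ and the standard identities [DLMF, Ch. 18]
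$$\Lambda_\nu L_n^\nu=nL_n^\nu,\qquad DL_n^\nu=-L_{n-1}^{\nu+1},\qquad L_n^{\nu+1}=\sum_{k=0}^nL_k^\nu=(1-D)L_n^\nu,\tag{3}$$
$$L_n^\nu=\sum_{g=0}^n\frac{(\nu+g+1)_{n-g}}{(n-g)!\,g!}(-x)^g,\qquad
\frac{x^m}{m!}=\sum_{n=0}^m\frac{(-1)^n(\nu+1)_m}{(m-n)!\,(\nu+1)_n}L_n^\nu .\tag{4}$$
Section 5 also uses the Chu–Vandermonde sum
$$\sum_{h=0}^l\frac{(-l)_h(b)_h}{h!\,\Gamma(c+h)}=\frac{(c-b)_l}{\Gamma(c+l)}.\tag{5}$$
Finally, every linear map $R$ on polynomials is uniquely of the form $\sum_i r_i(x)D^i$. Expanding $\sum_i r_iz^i=e^{-xz}R(e^{xz})$ formally in $z$ gives
$$r_i=\sum_{m=0}^i\frac{(-x)^{i-m}}{(i-m)!}\,R\Big(\frac{x^m}{m!}\Big).\tag{6}$$
In particular, $\deg r_i\le i$ if $R$ does not raise degrees.

## 2. Existence

Put $q_r=L_r^{\alpha+2}$ and $q_{-1}=0$. For $r\ge0$ let
$$u_r=\frac{(\alpha+3)_r}{r!},\qquad v_r=\frac{r\,u_r}{(\alpha+1)(\alpha+3)},\qquad w_r=\frac{u_r}{r+1}.$$
These three sequences are strictly increasing. Set $u_{-1}=v_{-1}=0$ and define
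$$U_r=r+1+Mu_r,\qquad V_r=1-Nv_r,\qquad [r,s]=U_rV_s-U_sV_r,\qquad\tau_m=[m-1,m-2].$$

By (3), $q_r=\sum_{k\le r}L_k^{\alpha+1}=\sum_{k\le r}(r+1-k)L_k^\alpha$. Hence $\int q_r\,d\mu=r+1$ and $\int xq_r\,d\mu=\alpha+1$ for $r\ge0$. Also $q_r(0)=u_r$ and $q_r'(0)=-(\alpha+1)v_r$. Therefore
$$\langle q_r,1\rangle=U_r\quad(r\ge-1),\qquad\langle q_r,x\rangle=(\alpha+1)V_r\quad(r\ge0).\tag{7}$$

Let $P_m$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection onto the polynomials of degree less than $m$.

**Lemma 1.** *For $r\ge0$ and $1\le m\le r+2$,*
$$\tau_mP_mq_r=[r,m-2]\,q_{m-1}-[r,m-1]\,q_{m-2}.$$

*Proof.* The right side has degree less than $m$. Subtracting it from $\tau_mq_r$ gives
$$\begin{vmatrix}q_r&q_{m-1}&q_{m-2}\\U_r&U_{m-1}&U_{m-2}\\V_r&V_{m-1}&V_{m-2}\end{vmatrix}.$$
We must show that this is orthogonal to $x^j$ whenever $0\le j<m$. If $j\le1$, pairing with $x^j$ makes two rows proportional, by (7). If $j\ge2$, the masses do not contribute, and $\langle q_s,x^j\rangle=\int q_s\,x^{j-2}\,x^2d\mu=0$ for every $s\ge m-2$. ∎

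Now define
$$T=\sum_{m\ge1}\tau_m(I-P_m),\qquad\lambda_n=\tau_1+\dots+\tau_n.\tag{8}$$
The sum is finite on each polynomial. Since $(I-P_m)y_n$ equals $y_n$ for $m\le n$ and $0$ for $m>n$, we have
$$Ty_n=\lambda_ny_n.$$
Summing Lemma 1 over $1\le m\le r$ and using $[r,r]=0$ gives
$$Tq_r=\lambda_rq_r+\sum_{s=0}^{r-1}\big([r,s+1]-[r,s-1]\big)q_s.\tag{9}$$

Call an expression *biaffine* if it is a linear combination of $1,M,N,MN$. Every bracket $[r,s]$ is biaffine, so $T$ and $\lambda_n$ are too. At $M=N=0$ we have $\tau_m=1$, and $y_n$ is a multiple of $L_n^\alpha$, so $T=\Lambda_\alpha$. Thus
$$T=\Lambda_\alpha-M\mathcal A-N\mathcal B-MN\mathcal C,\qquad
\lambda_n=n+Ma_0(n)+N\beta_0(n)+MN\gamma_0(n).\tag{10}$$
Since $T1=0$, we can write
$$\mathcal A=\sum_{i\ge1}a_iD^i,\qquad\mathcal B=\sum_{i\ge1}\beta_iD^i,\qquad\mathcal C=\sum_{i\ge1}\gamma_iD^i.$$
So $(\lambda_n-T)y=0$ is an admissible equation. We take (10) as the definition of $a_i,\beta_i,\gamma_i$, and show in Section 5 that they are given by (c).

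## 3. Classification: proof of (a)

Write an arbitrary admissible equation as $\widetilde Ty_n=\widetilde\lambda_ny_n$, where $\widetilde T$ contains the terms with derivatives. Since $\widetilde T1=0$, we have $\widetilde\lambda_0=0$. The differences $\delta_m=\widetilde\lambda_m-\widetilde\lambda_{m-1}$ are biaffine with constant term $1$. Testing on the basis $(y_n)$ shows that
$$\widetilde T=\sum_{m\ge1}\delta_m(I-P_m).$$
In particular, $\widetilde T$ maps polynomials to polynomials. It is biaffine by the form of (E), and hence so are its matrix entries in the basis $(q_r)$.

For $n\ge1$, let $s_n$ be the coefficient of $q_{n-1}$ in $\widetilde Tq_n$. Only the term $m=n$ contributes to it. Lemma 1 therefore gives, in $\mathbb R[M,N]$,
$$\tau_ns_n=-\delta_n\,[n,n-2].\tag{11}$$

*The polynomial $\tau_n$ is irreducible.* This is clear for $\tau_1=1+M$. Let $n\ge2$. The affine functions $U_{n-1},U_{n-2}$ of $M$ are linearly independent, because $w_{n-1}\ne w_{n-2}$. The affine functions $V_{n-1},V_{n-2}$ of $N$ are linearly independent, because $v_{n-1}\ne v_{n-2}$. So the $2\times2$ coefficient matrix of $\tau_n=U_{n-1}V_{n-2}-U_{n-2}V_{n-1}$ has rank two, and $\tau_n$ is not of the form $f(M)g(N)$. Being biaffine, it is irreducible and involves both variables.

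*It does not divide $[n,n-2]$.* At $N=0$ we have $[n,n-2]=\tau_n+\tau_{n+1}$ and $\tau_{r+1}=1+M(\alpha+2)_r/r!$. These slopes are positive and strictly increasing in $r$. So $\tau_{n+1}$ does not vanish at the root of $\tau_n$.

By (11), $\tau_n$ divides $\delta_n$. Comparing degrees in each variable and constant terms gives
$$\delta_n=\tau_n\quad(n\ge2),\qquad\delta_1=(1+M)(1+tN)$$
for some constant $t$. Thus $\widetilde T$ equals
$$T_t=T+tN(1+M)(I-P_1).\tag{12}$$
Its eigenvalues are $0$ for $n=0$ and $\lambda_n+tN(1+M)$ for $n\ge1$. As $\lambda_1=1+M$, we have $t=b_0(1)$.

Conversely, $(1+M)P_1f=\langle f,1\rangle$, so
$$(T-T_t)f=tN\Big(\int f\,d\mu-f\Big)+tMN\big(f(0)-f\big).$$
Hence every $T_t$ gives an admissible equation. To read off its coefficients, use Taylor's formula
$$f(\xi)-f(x)=\sum_{i\ge1}\frac{(\xi-x)^i}{i!}f^{(i)}(x).$$
Integrating with $\int\xi^k\,d\mu(\xi)=(\alpha+1)_k$ gives $b_i$ in (1), and putting $\xi=0$ gives $c_i$. ∎

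## 4. The order: proof of (b)

Fix $M,N\ge0$, not both zero.

### Finite order

Let $\alpha$ be a nonnegative integer and $Nt=0$, so that $T_t=T$. For $r\ge-1$ we have $u_r=(r+1)_{\alpha+2}/(\alpha+2)!$. Thus $U_r,V_r,\tau_m,\lambda_n$ are the values of polynomials $U,V,\tau,\lambda$. The degrees $d_1,d_2$ of $U,V$ are:

| masses | $d_1$ | $d_2$ | $2(d_1+d_2)$ |
|---|---|---|---|
| $M>0,\ N=0$ | $\alpha+2$ | $0$ | $2\alpha+4$ |
| $M=0,\ N>0$ | $1$ | $\alpha+3$ | $2\alpha+8$ |
| $M>0,\ N>0$ | $\alpha+2$ | $\alpha+3$ | $4\alpha+10$ |

In $\tau(m+1)=U(m)V(m-1)-U(m-1)V(m)$ the terms of degree $d_1+d_2$ cancel. The next coefficient is $d_1-d_2\ne0$ times the product of the leading coefficients of $U$ and $V$. Hence $\deg\lambda=d_1+d_2$.

Put $H=\Lambda_{\alpha+2}$ and $\widehat F(s)=F(s+1)-F(s-1)$. By (3), $Hq_r=rq_r$ and $Dq_r=-\sum_{s<r}q_s$. So (9) says that
$$T=\lambda(H)-\widehat V(H)\,D\,U(H)+\widehat U(H)\,D\,V(H).\tag{13}$$
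The first term has order exactly $2(d_1+d_2)$. The other two have order at most $2(d_1+d_2)-1$. This gives the three stated orders.

### Infinite order

Suppose that $T_t$ has finite order. Let $k_i$ be the coefficient of $x^iD^i$ in it. Its $n$th eigenvalue is the finite sum $\sum_ik_i\,n(n-1)\cdots(n-i+1)$, so it is a polynomial in $n$ for all $n\ge0$.

If $\alpha$ is an integer, $\lambda_n$ is also a polynomial in $n$. The difference of the two polynomials is $0$ at $n=0$ and $tN(1+M)$ at every $n\ge1$. Hence $Nt=0$.

Now let $\alpha$ be a non-integer. We derive a contradiction from the fact that $\tau_m$ is a polynomial in $m$ for $m\ge2$. Call a sequence *rational* if it agrees with a rational function of $m$ for large $m$. The sequences $\kappa(m)=u_{m+1}/u_m$ and $v_m/u_m$ are rational. The sequence $u_m\sim m^{\alpha+2}/\Gamma(\alpha+3)$ is not. We have
$$\tau_m=1+M(u_{m-1}-u_{m-2})+N\big((m-1)v_{m-1}-mv_{m-2}\big)+MN(u_{m-2}v_{m-1}-u_{m-1}v_{m-2}).\tag{14}$$
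So $\tau_m=1+\rho_1(m)u_m+\rho_2(m)u_m^2$ with rational functions $\rho_1,\rho_2$. For $m\ge2$ the coefficients of $M$ and $N$ in (14) are positive, because $u_r$ and $v_r/(r+1)$ increase strictly. Thus $\rho_1\ne0$. Then $\rho_2\ne0$ as well, since otherwise $u_m$ would be rational.

With $\rho=\rho_1/\rho_2$, the sequence $u_m^2+\rho(m)u_m$ is rational. Replace $m$ by $m+1$, divide by $\kappa(m)^2$ and subtract. It follows that
$$\big(\rho(m)-\rho(m+1)/\kappa(m)\big)u_m$$
is rational, which forces $\rho(m+1)=\kappa(m)\rho(m)$. But then $u_m/\rho(m)$ is eventually constant, so $u_m$ is rational. This is the contradiction. ∎

## 5. The coefficients: proof of (c)

The classification and the orders are now established. It remains to expand (10) in the form chosen in [KKB].

### 5.1 The eigenvalues

Sum (14) over $1\le m\le n$. The coefficient of $M$ is $a_0(n)=u_{n-1}$. Since $(\alpha+1)v_s=\binom{s+\alpha+2}{s-1}$, Pascal's rule gives $\sum_{s\le n-2}v_s=\frac{n-2}{\alpha+4}v_{n-1}$. So the coefficient of $N$ is
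$$\beta_0(n)=(n-1)v_{n-1}-2\sum_{s\le n-2}v_s=\frac{n(\alpha+2)-\alpha}{\alpha+4}\,v_{n-1}.$$
By (5) with $b=-\alpha-2$ and $c=2$, the coefficient of $MN$ in $\tau_{s+2}$ is
$$\frac{(\alpha+3)_s}{(\alpha+1)\,s!}\cdot\frac{(\alpha+4)_s}{(s+1)!}
=\sum_{k\ge0}e_k\frac{(\alpha+k+3)(\alpha+3)_s}{(s-k)!}
=\sum_{k\ge0}e_k\left[\frac{(\alpha+3)_{s+1}}{(s-k)!}-\frac{(\alpha+3)_s}{(s-k-1)!}\right].$$
Summing over $0\le s<r$ gives
$$\gamma_0(r+1)=\sum_{k\ge0}e_k\frac{(\alpha+3)_r}{(r-k-1)!}.\tag{15}$$
This agrees term by term with the ${}_3F_2$ expression in (2), since $(\alpha+3)_k/(\alpha+4)_k=(\alpha+3)/(\alpha+k+3)$. So (2) holds.

### 5.2 Reading off coefficients

**Lemma 2.** *Let $a,b,k\ge0$ and $c$ be integers.*

*(i) For any sequence $(\rho_n)$, the linear map $L_n^{\alpha+a}\mapsto(\alpha+a+1)_n\,\rho_nL_n^{\alpha+b}$ has $D^i$-coefficient*
$$\sum_{j+l=i}\frac{(-x)^j}{j!\,l!}\sum_{g=0}^j\sum_{h=0}^l\frac{(-j)_g(-l)_h}{g!\,h!}(\alpha+a+1)_{l+g}(\alpha+b+g+1)_h\,\rho_{g+h}.$$

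*(ii) The linear map*
$$\Phi(a,b,c,k):\ L_n^{\alpha+a}\mapsto\frac{(\alpha+a+1)_n}{(n+c)!}\,D^kL_n^{\alpha+b}$$
*has $D^i$-coefficient*
$$\frac{(\alpha+a+1)_k}{(i+c)!}\,S_{i-k}(a-c,\ b-c,\ a+k+1).$$

*Proof.* (i) Inserting both formulas (4) in (6) gives
$$\sum_{0\le g\le n\le m\le i}\frac{(-1)^n(\alpha+a+1)_m(\alpha+b+g+1)_{n-g}\,\rho_n}{(i-m)!\,(m-n)!\,(n-g)!\,g!}\,(-x)^{i-m+g}.$$
Substitute $h=n-g$, $l=m-g$ and $j=i-l$.

(ii) For $k=0$, take $\rho_n=1/(n+c)!$ in (i). By (5), the sum over $h$ is $(c-\alpha-b)_l/(c+l+g)!$. By (5) again, the sum over $g$ is then
$$\frac{(c-\alpha-a)_j\,(c-\alpha-b)_l\,(\alpha+a+1)_l}{(c+i)!}.$$
This is the claim, since $(-z)_j/j!=(-1)^j\binom zj$. The general case follows from
$$\Phi(a,b,c,k)=(\alpha+a+1)_k\,\Phi(a+k,b+k,c+k,0)\,D^k,$$
which holds by (3). ∎

All three operators now come from one identity. Let $n\ge1$ and $f\in\operatorname{span}(q_{n-2},q_{n-1},q_n)$. By (8), $(\lambda_n-T)f=\sum_{m=1}^n\tau_mP_mf$. So Lemma 1 and (7) give
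$$(\lambda_n-T)f=\langle f,1\rangle\sum_{m=1}^n(V_{m-2}q_{m-1}-V_{m-1}q_{m-2})-\frac{\langle f,x\rangle}{\alpha+1}\sum_{m=1}^n(U_{m-2}q_{m-1}-U_{m-1}q_{m-2}).\tag{16}$$
Both sides are polynomials in $M,N$, so (16) holds for all real $M,N$. The formulas for $\mathcal A,\mathcal B,\mathcal C$ derived from it below also hold on constants, where both sides vanish.

### 5.3 The operator $\mathcal A$

In (16) take $N=0$ and $f=L_n^{\alpha+1}=q_n-q_{n-1}$. Then $\langle f,x\rangle=0$, and the first sum is $q_{n-1}=-f'$. The coefficient of $M$ gives
$$(\mathcal A+a_0(n))f=-f(0)f'.$$
Here $f(0)=(\alpha+2)_n/n!$ and $a_0(n)=nf(0)/(\alpha+2)$. By (3), $(\alpha+2)f'+nf=x(f'-f'')=xDL_n^{\alpha+2}$. Hence
$$\mathcal A=-\frac{x}{\alpha+2}\,\Phi(1,2,0,1),$$
and Lemma 2(ii) gives the formula for $a_i$.

### 5.4 The operator $\mathcal B$

In (16) take $M=0$ and $f=L_n^\alpha=q_n-2q_{n-1}+q_{n-2}$. Then $\langle f,1\rangle=0$, and the second sum is
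$$(n-1)q_{n-1}-2\sum_{s\le n-2}q_s=-\big((n-1)D+2D^2\big)L_n^{\alpha+1}.$$
Since $f'(0)=-(\alpha+2)_{n-1}/(n-1)!$, the coefficient of $N$ gives
$$\mathcal BL_n^\alpha=-\frac{(\alpha+1)_n}{(\alpha+1)^2(n-1)!}\big((n-1)D+2D^2\big)L_n^{\alpha+1}-\beta_0(n)L_n^\alpha.$$
Split the last factor as
$$\beta_0(n)=v_{n-1}+\frac{(\alpha+2)(n-2)}{\alpha+4}v_{n-1}
=\sum_{p=3,4}\frac{(\alpha+1)_n\,[(n+1-p)+(\alpha+p)]}{(\alpha+1)^2(\alpha+p-1)(\alpha+p)\,(n+1-p)!}.$$
We obtain
$$-(\alpha+1)^2\mathcal B=\Phi(0,1,-2,1)+2\Phi(0,1,-1,2)+\sum_{p=3,4}\frac{\Phi(0,0,-p,0)+(\alpha+p)\Phi(0,0,1-p,0)}{(\alpha+p-1)(\alpha+p)}.$$
By Lemma 2(ii), the first two terms give $\beta_i^{(1)}$ and $\beta_i^{(2)}$. The terms $p=3,4$ give $\beta_i^{(p)}$. Indeed, for $z=\alpha+p$ and $j+l=i$, the relation $\binom{z-1}j=\frac{z-j}z\binom zj$ yields
$$(i+1-p)\binom zj\binom zl+z\binom{z-1}j\binom{z-1}l=\frac{(\alpha+1)z+jl}{z}\binom zj\binom zl.$$

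### 5.5 The operator $\mathcal C$

For $r\ge1$, take $n=r+1$ and $f=q_r$ in (16), with the masses
$$M=-1/w_r,\qquad N=1/v_r.$$
Then $U_r=V_r=0$, so the right side vanishes and $Tq_r=\lambda_{r+1}q_r$. By (10), this says
$$(\mathcal C+\gamma_0(r+1))q_r=-v_r(\mathcal A+a_0(r+1))q_r+w_r(\mathcal B+\beta_0(r+1))q_r+v_rw_r(r+1-\Lambda_\alpha)q_r.$$
Since $\Lambda_\alpha=\Lambda_{\alpha+2}+2D$, (3) gives $(r+1-\Lambda_\alpha)q_r=2L_r^{\alpha+3}-q_r$. Also $a_0(r+1)=(r+1)w_r$ and $\beta_0(r+1)=\frac{r(\alpha+2)+2}{\alpha+4}v_r$. Therefore
$$\mathcal Cq_r=-v_r\mathcal Aq_r+w_r\mathcal Bq_r+2v_rw_rL_r^{\alpha+3}-2v_rw_r\frac{r+\alpha+3}{\alpha+4}\,q_r-\gamma_0(r+1)\,q_r.\tag{17}$$

The five terms of (17) give $\gamma_i^{(1)},\dots,\gamma_i^{(5)}$, in that order. To see this, recall that
$$v_r=\frac{(\alpha+3)_r}{(\alpha+1)(\alpha+3)(r-1)!},\qquad w_r=\frac{(\alpha+3)_r}{(r+1)!}.$$
By these formulas and (15), the first, second and fifth terms are the values at $q_r$ of
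$$-\sum_{k\ge1}\frac{a_k\,\Phi(2,2,-1,k)}{(\alpha+1)(\alpha+3)},\qquad\sum_{k\ge1}\beta_k\,\Phi(2,2,1,k),\qquad-\sum_{k\ge0}e_k\,\Phi(2,2,-k-1,0).$$
These sums are finite on each polynomial. By Lemma 2(ii), their $D^i$-coefficients are $\gamma_i^{(1)}$, $\gamma_i^{(2)}$ and $\gamma_i^{(5)}$.

The third and fourth terms are the maps of Lemma 2(i) with
$$a=2,\qquad b=6-p,\qquad\rho_r=\frac{2(-1)^{p+1}(\alpha+p)_r}{(\alpha+1)(\alpha+p)\,(r-1)!\,(r+1)!}\qquad(p=3,4).$$
Writing $(\alpha+p)_{g+h}=(\alpha+p)_g(\alpha+p+g)_h$ shows that their coefficients are $\gamma_i^{(3)}$ and $\gamma_i^{(4)}$. This proves (c) and completes the proof of the theorem. ∎

## 6. A consequence

Corollary 2 of [KKB] adds that, for integer $\alpha\ge0$,
$$\sum_{i\ge1}a_i=\sum_{i\ge1}\beta_i=\sum_{i\ge1}\gamma_i=0.$$
This follows by applying (13) to $e^x$. With $z=-\alpha-3$ we have $He^x=ze^x$, so
$$e^{-x}Te^x=\lambda(z)+\tau(z+1)+\tau(z+2)=\lambda(-\alpha-1).$$
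As polynomials in $r$, both $u_r$ and $v_r$ vanish at $r=-1,\dots,-\alpha-2$. Hence $\tau(m)=1$ for the integers $-\alpha\le m\le0$, and $\lambda(-\alpha-1)=-\alpha-1$. This value does not depend on $M,N$. So $\mathcal Ae^x=\mathcal Be^x=\mathcal Ce^x=0$, which is the assertion.
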